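\documentclass[12pt,fleqn,leqno]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0pt}{20pt}{6pt}{\large\bfseries}}
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\ }
\makeatother

\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Ph}{\varPhi}

\begin{document}

\title{\bf Quickest Detection of a Brownian \\ Coordinate Drift Without Smooth Fit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\par \leftskip=2cm \rightskip=2cm \footnotesize

Suppose that a Brownian motion is watched in two or more dimensions,
and that at a hidden exponential time one of its coordinates acquires
a known drift. Ernst and Peskir showed that the Bayes rule raises the
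alarm when the vector of posterior odds reaches a convex surface, and
that this surface is the only solution of a nonlinear Fredholm
integral equation. We give a short and self-contained proof of their
theorem in all dimensions. A maximum principle places the value
function between the potentials of the running cost over the
continuation set and over its closure, and these two potentials are
equal. The proof uses no smooth fit, differential equation, local
time or It\^o formula, and no result from the general theory of
optimal stopping.

\par}

{\renewcommand{\thefootnote}{}
\footnotetext{{\it Mathematics Subject Classification 2020.} Primary
60G40, 60J65. Secondary 60J45, 45G10, 62C10.}
\footnotetext{{\it Key words and phrases:} Quickest detection, optimal
stopping, resolvent, maximum principle, nonlinear integral equation.}}

\section{Introduction}

Suppose that $n$ independent Brownian motions are observed
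continuously, and that one of them starts to drift at a known rate
$\mu$ from an exponentially distributed time $\theta$ onwards. The
observer is told neither $\theta$ nor which coordinate is affected,
and must raise an alarm so as to minimise the probability of being
early plus a multiple of the expected time by which the alarm is
late. The case $n=1$ goes back to Shiryaev \cite{Sh}. The case
$n \ge 2$ was solved by Ernst and Peskir \cite[Theorem 5, Corollary 6,
Remark 7]{EP}. They expressed the value function as an integral over
the continuation set, and characterised the optimal stopping boundary
as the unique solution of the resulting integral equation. Our aim is
to prove this result by elementary means.

The main difficulty is the integral formula for the value function.
The derivation in \cite{EP} begins with a Mayer reformulation, the
explicit solution in one dimension, and the general existence theorem
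for optimal stopping times \cite[Corollary 2.9]{PS}. The value
function is then shown to be $C^2$ in the continuation set, and to be
$C^1$ everywhere by means of \cite{DP}. Finally, the formula with
local time on surfaces \cite{Pe-2} is applied to truncations of the
value function, and the local time terms are removed by a uniform
estimate. For uniqueness the reader is referred to the method of
\cite{Pe-1} and \cite{DuP}.

Later work offers substitutes for parts of this route. The
change-of-variable formula of Cai and De Angelis \cite{CD} has no
local time term, but takes $C^1$ regularity and interior $C^2$
regularity as hypotheses. Ernst and Mei \cite{EM} treat switching
diffusions by a generalised It\^o formula. They also point out that
running costs of the present kind need not satisfy the integrability
assumption of \cite[Corollary 2.9]{PS}, and they deal with this by
truncation. The extension to several drifting coordinates is given in
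\cite{EMP}. For related stopping problems, integral formulae can also
be reached through reflected backward equations \cite{KR} or through
the compensator of the Snell envelope \cite{JN}. Closest to our point
of view is the Green kernel approach of Christensen, Crocce, Mordecki
and Salminen \cite[Section 2]{CCMS}. Their verification theorem starts
from a set that is known to solve the integral equation, and their
uniqueness theorem assumes the integral formula.

We will obtain the integral formula straight from the definition of
the value function as an infimum, without differentiating anything.
This is done in Proposition 4, whose proof consists of four
applications of the strong Markov property. The existence of an
optimal stopping time then follows in one line, and smooth fit becomes
a consequence of the theorem (Remark 8). The proof of Proposition 4 is
the main contribution of this paper. It draws on two classical ideas
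of potential theory, namely the complete maximum principle and the
contraction behind Schwarz's alternating method. We also replace the
one-dimensional solution by an estimate based on Wald's identity. The
measure change and the concavity argument are those of \cite{EP} (for
the former see also \cite{JP}), and the uniqueness argument follows
the scheme of \cite{Pe-1} in the form given in
\cite[Section 2.1]{CCMS}. These steps are proved in full as well.

\section{Formulation of the problem}

This section fixes the model and introduces the statistic on which the
alarm is based. The dimension $n \ge 2$ is arbitrary throughout.

\medskip

1.\ Let $B$ be a standard Brownian motion in $\mathbb R^n$, and let
$\theta$ and $\beta$ be random variables such that $B,\theta,\beta$
are independent under $\PP_\pi$ and
\begin{equation} \label{2.1}
\PP_\pi(\theta=0)=\pi, \qquad
\PP_\pi(\theta>t)=(1-\pi)\,e^{-\lambda t}, \qquad
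\PP_\pi(\beta=i)=p_i
\end{equation}
for $t \ge 0$ and $1 \le i \le n$. Here $\pi \in [0,1]$, $\lambda>0$,
and $p=(p_1,\ldots,p_n)$ is a probability vector with positive entries
(for zero entries see Remark 7). The observed process $X$ has
coordinates $X_t^i = B_t^i + \mu\, I(\beta=i)\,(t-\theta)^+$ with
$\mu \ne 0$. Given $c>0$, we wish to find
\begin{equation} \label{2.2}
V(\pi) = \inf_\tau \big[\, \PP_\pi(\tau<\theta)
+ c\, \EE_\pi(\tau-\theta)^+ \big]
\end{equation}
together with a minimiser. Stopping times always refer to the natural
filtration $(\cF_t)_{t \ge 0}$ of $X$ and may take the value $\infty$.

\medskip

2.\ Let $S=[0,\infty)^n$ and $S_+=(0,\infty)^n$. We give $S$ the
coordinatewise order and the relative topology. The words `increasing'
and `decreasing' are meant in the weak sense, and we write
$\ph=(\ph',\ph_n)$ with $\ph'=(\ph_1,\ldots,\ph_{n-1})$. For
$\ph \in S$ define the process $\Ph=\Ph^\ph$ by
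\begin{equation} \label{2.3}
\Ph_t^i = Z_t^i \Big( \ph_i + \lambda \int_0^t \frac{ds}{Z_s^i} \Big)
\quad \text{where} \quad
Z_t^i = \exp\Big( \mu X_t^i + \Big(\lambda-\frac{\mu^2}{2}\Big) t \Big)
\end{equation}
for $1 \le i \le n$. This is the process of posterior odds from
\cite[(2.15)]{EP}. For each path of $X$ the map
$(t,\ph) \mapsto \Ph_t^\ph$ is continuous, and it is affine and
increasing in $\ph$. If $\Ph$ starts in $S_+$ then it remains there.

\section{Measure change}

Here we restate \eqref{2.2} as a stopping problem under Wiener measure
and collect the facts about $\Ph$ that will be needed.

\medskip

1.\ Let $\PP$ be the law under which $X$ is a standard Brownian motion
(denoted by $\PP^\infty$ in \cite{EP}). A subscript $\ph$ on $\PP$ or
$\EE$ indicates only that $\Ph=\Ph^\ph$. For $\ph \in S$ put
$L(\ph) = p \cdot \ph - \lambda/c$ and
\begin{equation} \label{3.1}
J(\ph,\tau) = \EE_\ph \int_0^\tau e^{-\lambda t} L(\Ph_t)\,dt, \qquad
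\hat V(\ph) = \inf_\tau J(\ph,\tau).
\end{equation}
Since $L \ge -\lambda/c$, the quantity $J$ is well defined in
$[-1/c,\infty]$, and $-1/c \le \hat V \le 0$.

\medskip

\textbf{Proposition 1.} \emph{Let $\pi \in [0,1)$ and
$\ph_i=\pi/(1-\pi)$ for all $i$. Every stopping time $\tau$ satisfies}
\begin{equation} \label{3.2}
\PP_\pi(\tau<\theta) + c\, \EE_\pi(\tau-\theta)^+
= (1-\pi) \big[\, 1 + c\, J(\ph,\tau) \big].
\end{equation}

\textbf{Proof.} Given $\theta=s$ and $\beta=i$, the law of $X$ agrees
with $\PP$ on $\cF_s$. As $\{\tau<s\} \in \cF_s$, this gives
\begin{equation} \label{3.3}
\PP_\pi(\tau<\theta)
= (1-\pi) \int_0^\infty \lambda e^{-\lambda s}\, \PP(\tau<s)\,ds
= (1-\pi) \Big( 1 - \lambda\, \EE \int_0^\tau e^{-\lambda t} dt \Big).
\end{equation}
On $\cF_t$ with $t \ge s$ the same conditional law has density
$e^{-\lambda(t-s)} Z_t^i/Z_s^i$ by the Cameron--Martin formula.
Averaging over $s \le t$ and $i$ we get
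\begin{align} \label{3.4}
\PP_\pi(\theta \le t<\tau)
&= \sum_{i=1}^n p_i\, \EE \Big[ I(t<\tau)\, e^{-\lambda t} Z_t^i
\Big( \pi + (1-\pi) \lambda \int_0^t \frac{ds}{Z_s^i} \Big) \Big] \\
&= (1-\pi)\, \EE_\ph \big[ I(t<\tau)\, e^{-\lambda t}\, p \cdot \Ph_t \big].
\notag
\end{align}
The integral of the left-hand side over $t \ge 0$ is
$\EE_\pi(\tau-\theta)^+$, and \eqref{3.2} follows. \hfill $\square$

\medskip

2.\ For a closed set $F \subseteq S$ let
$\tau_F=\inf\{t \ge 0 : \Ph_t \in F\}$. For a Borel function
$f:S \to \mathbb R$ that is bounded below, define its \emph{potential}
$Rf : S \to (-\infty,\infty]$ by
\begin{equation} \label{3.5}
Rf(\ph) = \EE_\ph \int_0^\infty e^{-\lambda t} f(\Ph_t)\,dt .
\end{equation}
Any term with the factor $e^{-\lambda\tau}$ is taken to be zero on
$\{\tau=\infty\}$.

\medskip

\textbf{Lemma 2.} \emph{Let $\ph \in S$.}

(i) \emph{For every $f$ as above and every stopping time $\tau$ we have}
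\begin{equation} \label{3.6}
Rf(\ph) = \EE_\ph \int_0^\tau e^{-\lambda t} f(\Ph_t)\,dt
+ \EE_\ph \big[ e^{-\lambda\tau} Rf(\Ph_\tau) \big].
\end{equation}

(ii) \emph{For $t>0$ the coordinates of $\Ph_t$ are independent under
$\PP_\ph$, and each has a density that is positive on $(0,\infty)$.}

(iii) \emph{As $t \downarrow 0$, the vector $(\Ph_t-\ph)/\sqrt t$
converges in law under $\PP_\ph$ to $(\mu\ph_i X_1^i)_{1 \le i \le n}$.}

\medskip

\textbf{Proof.} (i): On $\{\tau<\infty\}$ the process
$\Ph_{\tau+\,\cdot}$ is given by \eqref{2.3} with $\Ph_\tau$ in place
of $\ph$ and $X_{\tau+\,\cdot}-X_\tau$ in place of $X$. The latter is
a Brownian motion independent of $\cF_\tau$, so it suffices to split
the integral in \eqref{3.5} at $\tau$.

(ii): Independence is clear from \eqref{2.3}. Condition on the bridge
$(X_s^i-(s/t)X_t^i)_{s \le t}$, which is independent of $X_t^i$. Then
$Z_t^i/Z_s^i = k(s)\, e^{\mu(1-s/t)X_t^i}$ with a fixed positive
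continuous function $k$. By \eqref{2.3}, $\Ph_t^i$ is therefore the
image of the Gaussian variable $X_t^i$ under a smooth map of
$\mathbb R$ onto $(0,\infty)$ whose derivative never vanishes.

(iii): Along each path $\Ph_t^i-\ph_i = \ph_i(Z_t^i-1)+O(t)$. The
claim follows since $X_t$ has the law of $\sqrt t\,X_1$.
\hfill $\square$

\section{Properties of the optimal stopping boundary}

We now describe the shape of the sets
\begin{equation} \label{4.1}
C = \{\ph \in S : \hat V(\ph)<0\}, \qquad
D = \{\ph \in S : \hat V(\ph)=0\}.
\end{equation}
That it is optimal to stop on entering $D$ is not assumed here. It
will be proved in Section 6.

\medskip

\textbf{Proposition 3.} (i) \emph{The function $\hat V$ is increasing,
concave and continuous on $S$.}

(ii) \emph{The set $C$ is bounded and contains $\{L<0\}$. In
particular $L \ge 0$ on $D$.}

(iii) \emph{We have $D=\{\ph \in S : \ph_n \ge b(\ph')\}$ for a
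decreasing, convex and continuous function
$b:[0,\infty)^{n-1} \to [0,\infty)$ that vanishes outside a bounded
set.}

(iv) \emph{We have $\PP_\ph(\tau_D<\infty)=1$ for every $\ph \in S$.}

\medskip

\textbf{Proof.} (i): Monotone convergence, applied to $L^+$ and $L^-$
separately, gives $J(\ph,\tau \wedge k) \to J(\ph,\tau)$ as
$k \to \infty$. So the infimum in \eqref{3.1} may be taken over
bounded $\tau$, for which $J(\,\cdot\,,\tau)$ is finite, affine and
increasing. Hence $\hat V$ is increasing, concave and upper
semicontinuous. These three properties imply continuity. Indeed, given
$\ph \in S$ and $\alpha \in (0,1)$, every $\psi \in S$ close enough to
$\ph$ satisfies $\psi \ge \alpha\ph$, and so
$\hat V(\psi) \ge \alpha \hat V(\ph) + (1-\alpha)\hat V(0)$. Letting
$\alpha \uparrow 1$ gives lower semicontinuity.

(ii): If $L(\ph)<0$ then $J(\ph,\tau_{\{L \ge 0\}})<0$, so that
$\ph \in C$. To bound $C$, let
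$\rho=\inf\{t \ge 0 : |X_t|^2+t=1\} \le 1$. Optional sampling of the
martingale $|X_t|^2-nt$ shows that every stopping time $\tau$
satisfies
\begin{equation} \label{4.2}
\PP(\rho<\tau) \le \EE \big[\, |X_{\tau\wedge\rho}|^2 + \tau\wedge\rho \,\big]
= (n+1)\, \EE(\tau\wedge\rho).
\end{equation}
For $t \le \rho$ we have $e^{-\lambda t}\Ph_t \ge \delta\ph$ with
$\delta=e^{-|\mu|-\mu^2/2}$, while the part of the integral in
\eqref{3.1} after time $\rho$ is at least $-1/c$. Thus
\begin{equation} \label{4.3}
J(\ph,\tau) \ge \Big( \delta\, p\cdot\ph - \frac{\lambda}{c} \Big)
\EE(\tau\wedge\rho) - \frac{1}{c}\, \PP(\rho<\tau)
\ge \Big( \delta\, p\cdot\ph - \frac{\lambda+n+1}{c} \Big)
\EE(\tau\wedge\rho).
\end{equation}
Hence $\ph \in D$ whenever $p\cdot\ph \ge (\lambda+n+1)/(c\delta)$.

(iii): As $D=\{\hat V \ge 0\}$, part (i) shows that $D$ is closed and
convex, and that $\psi \ge \ph \in D$ implies $\psi \in D$. By (ii)
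the function $b(\ph')=\min\{y \ge 0 : (\ph',y) \in D\}$ is finite and
vanishes outside a bounded set. Its epigraph is $D$. Therefore $-b$ is
increasing, concave and upper semicontinuous, and it is continuous by
the argument in (i).

(iv): By \eqref{2.3} we have
$\Ph_{k+1}^n \ge \lambda \int_k^{k+1} (Z_{k+1}^n/Z_s^n)\,ds$ for
$k=0,1,\ldots$\,. These lower bounds are independent and have the law
of $\Ph_1^n$ under $\PP_0$, whose support is unbounded by Lemma 2(ii).
So $\Ph$ leaves the bounded set $C$ almost surely. \hfill $\square$

\section{Maximum principle}

This section contains the key step. We compare $\hat V$ with the
potential of $L$ over a set slightly smaller than $C$, and then over a
set slightly larger than $C$. In each case the desired inequality
first appears with an error $m \ge 0$, and a second use of \eqref{3.6}
forces $m$ to vanish. We write $I_A$ for the indicator function of $A$
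and $\bar C$ for the closure of $C$.

\medskip

\textbf{Proposition 4.} \emph{On all of $S$ we have}
\begin{equation} \label{5.1}
R(L I_C) \le \hat V \le R(L I_{\bar C}).
\end{equation}

\textbf{Proof.} 1.\ \emph{Lower bound.} Fix $\eps>0$ and put
\begin{equation} \label{5.2}
F=\{\hat V \le -\eps\}, \qquad f=L^+ I_F - L^-, \qquad u=Rf, \qquad
m=\sup_S u^+ .
\end{equation}
The set $F$ is compact, so $f$ is bounded and $m<\infty$. Since
$f \le L$, the identity \eqref{3.6} gives $u(\ph) \le J(\ph,\tau)+m$
for every $\tau$. Taking the infimum over $\tau$ we obtain
\begin{equation} \label{5.3}
u \le \hat V + m \quad \text{on } S.
\end{equation}
In particular $u \le m-\eps$ on $F$. Since $f \le 0$ outside $F$, the
identity \eqref{3.6} with $\tau=\tau_F$ now gives $u \le (m-\eps)^+$
on all of $S$. Thus $m \le (m-\eps)^+$, which means that $m=0$. So
\eqref{5.3} reads $Rf \le \hat V$. As $\eps \downarrow 0$ the function
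$f$ increases to $L^+I_C-L^-$, which equals $LI_C$ because
$\{L<0\} \subseteq C$. The lower bound follows by monotone
convergence.

\medskip

2.\ \emph{Upper bound.} Fix $\eps>0$ and this time put
\begin{equation} \label{5.4}
G=\{\ph \in S : \operatorname{dist}(\ph,C)<\eps\}, \qquad
u=R(LI_G), \qquad m=\sup_D u^- .
\end{equation}
The set $G$ is open and bounded, so $m<\infty$. Since
$S \setminus G \subseteq D$, the identity \eqref{3.6} with
$\tau=\tau_{S \setminus G}$ gives
\begin{equation} \label{5.5}
u(\ph) = J(\ph,\tau) + \EE_\ph \big[ e^{-\lambda\tau} u(\Ph_\tau) \big]
\ge \hat V(\ph) - m\, \EE_\ph\, e^{-\lambda\tau}
\quad \text{for } \ph \in S.
\end{equation}
Because $\bar C$ is compact and $(t,\psi) \mapsto \Ph_t^\psi$ is
continuous, the random time
\begin{equation} \label{5.6}
\eta = \inf \big\{ t \ge 0 : \max_{\psi \in \bar C}
|\Ph_t^\psi-\psi| \ge \eps \big\}
\end{equation}
is strictly positive, so that $q := \EE\, e^{-\lambda\eta}<1$. For
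every starting point in $\bar C$ we have $\tau \ge \eta$. Hence
\eqref{5.5} shows that $u \ge -qm$ on $\bar C \cap D$.

Now let $\Ph$ start anywhere in $D$. Before $\tau_{\bar C}$ it lies in
$D$, where $LI_G \ge 0$. If $\tau_{\bar C}$ is finite then at that
time it lies in $\bar C \cap D$, because its paths are continuous and
$D$ is closed. So \eqref{3.6} at $\tau_{\bar C}$ gives $u \ge -qm$ on
all of $D$. Thus $m \le qm$, which means that $m=0$. So \eqref{5.5}
reads $R(LI_G) \ge \hat V$. As $\eps \downarrow 0$ the set $G$
decreases to $\bar C$, and the upper bound follows by bounded
convergence. \hfill $\square$

\section{Nonlinear integral equation}

We can now prove the theorem of Ernst and Peskir and read off the
solution of the detection problem.

\medskip

1.\ Let $\cA$ be the class of continuous decreasing functions
$a:[0,\infty)^{n-1} \to [0,\infty)$ such that
$L(\ph',a(\ph')) \ge 0$ for all $\ph'$. For $a \in \cA$ put
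\begin{equation} \label{6.1}
C_a=\{\ph \in S : \ph_n<a(\ph')\}, \qquad
K_a(t;\ph) = \EE_\ph \big[ L(\Ph_t)\, I(\Ph_t \in C_a) \big].
\end{equation}
By Fubini's theorem
$\int_0^\infty e^{-\lambda t} K_a(t;\ph)\,dt = R(LI_{C_a})(\ph)$.

Members of $\cA$ need not be convex and need not have a zero. In
\cite[Theorem 5]{EP}, where $n=2$, the inequality
$L(\ph_1,a(\ph_1)) \ge 0$ is imposed only to the left of the first
zero of $a$. By continuity this is the same condition unless
$a \equiv 0$. That function solves \eqref{6.2} below trivially and has
to be excluded, as it is in \cite[(7.5)]{EP}.

\medskip

\textbf{Theorem 5 (Existence and uniqueness).} \emph{The convex
function $b$ from Proposition 3 belongs to $\cA$ and satisfies
\begin{equation} \label{6.2}
\int_0^\infty e^{-\lambda t} K_b\big(t;\ph',b(\ph')\big)\,dt = 0
\end{equation}
for all $\ph' \in [0,\infty)^{n-1}$. Conversely, if $a \in \cA$
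satisfies this equation (with $a$ in place of $b$) at every $\ph'$
where $a(\ph')>0$, then $a=b$. For every $\ph \in S$ we have
\begin{equation} \label{6.3}
\hat V(\ph) = \int_0^\infty e^{-\lambda t} K_b(t;\ph)\,dt ,
\end{equation}
and the infimum in \eqref{3.1} is attained at the almost surely finite
stopping time}
\begin{equation} \label{6.4}
\tau_b = \inf \big\{ t \ge 0 :
\Ph_t^n \ge b(\Ph_t^1,\ldots,\Ph_t^{n-1}) \big\}.
\end{equation}

\textbf{Proof.} 1.\ \emph{Existence.} By Proposition 3 we have
$b \in \cA$ and $C=C_b$, and $\tau_b=\tau_D$ is almost surely finite.
The set $\bar C \setminus C$ lies in the graph of $b$, so it has
Lebesgue measure zero. By Lemma 2(ii) the two bounds in \eqref{5.1}
therefore agree. Thus $\hat V=R(LI_C)$, which is \eqref{6.3}. Since
$\hat V$ vanishes on the graph of $b$, we get \eqref{6.2}. Since
$\hat V(\Ph_{\tau_D})=0$, the identity \eqref{3.6} with $f=LI_C$ and
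$\tau=\tau_D$ becomes $\hat V(\ph)=J(\ph,\tau_D)$. So $\tau_b$ is
optimal.

\medskip

2.\ \emph{Uniqueness.} Let $a$ be as stated and put $U=R(LI_{C_a})$.
Start $\Ph$ in $S_+ \setminus C_a$. It cannot enter $C_a$ before it
meets the graph of $a$, and it can meet this graph only at a point of
$S_+$, where $U=0$ by hypothesis. Applying \eqref{3.6} at the entry
time of the graph gives the first statement in
\begin{equation} \label{6.5}
U=0 \;\text{ on } S_+ \setminus C_a, \qquad
U \ge \hat V \;\text{ on } S_+ .
\end{equation}
The second follows from the first, because \eqref{3.6} now yields
$U(\ph)=J(\ph,\tau_{S \setminus C_a})$ for $\ph \in S_+$.

We claim that $a \le b$. If not, then by continuity there is
$\ph \in S_+$ with $\ph_n=a(\ph')>b(\ph')$. Start $\Ph$ at $\ph$ and
let $\sigma>0$ be its entry time into the graph of $b$. If
$\sigma<\infty$ then $U(\Ph_\sigma) \ge \hat V(\Ph_\sigma)=0$ by
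\eqref{6.5}. So \eqref{3.6} gives
\begin{equation} \label{6.6}
0 = U(\ph) \ge \EE_\ph \int_0^\sigma e^{-\lambda t} L(\Ph_t)\,
I(\Ph_t \in C_a)\,dt .
\end{equation}
Before $\sigma$ the process is strictly above the graph of $b$, where
$L>0$. It follows that $\PP_\ph(t<\sigma,\, \Ph_t \in C_a)=0$ for
almost every $t$. On the other hand, since $a$ is decreasing, $\Ph_t$
belongs to $C_a$ whenever $\Ph_t^i<\ph_i$ for all $i$. By Lemma 2(iii)
the probability of this event tends to $2^{-n}$ as $t \downarrow 0$,
while $\PP_\ph(t<\sigma)$ tends to $1$. This contradiction proves the
claim.

Hence $C_a \subseteq C$. As $L \ge 0$ outside $C_a$, we obtain
$U \le R(LI_C)=\hat V$. By \eqref{6.5} this gives $\hat V \ge 0$ on
$S_+ \setminus C_a$, that is, $S_+ \setminus C_a \subseteq D$. Thus
$b \le a$ on $(0,\infty)^{n-1}$, and by continuity $a=b$ everywhere.
\hfill $\square$

\medskip

2.\ Since $\tau_b$ is a finite stopping time of $\Ph$, the value
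$\hat V$ is unchanged if only such stopping times are admitted, as in
\cite[(3.11)]{EP}. It remains to return to \eqref{2.2}. When $\pi=1$
one stops at once and $V(1)=0$. The other cases are as follows.

\medskip

\textbf{Corollary 6.} \emph{Let $\pi \in [0,1)$ and
$\ph_i=\pi/(1-\pi)$ for all $i$. Then
\begin{equation} \label{6.7}
V(\pi) = (1-\pi) \Big[\, 1 + c \int_0^\infty e^{-\lambda t}
K_b(t;\ph)\,dt \,\Big]
\end{equation}
where $b$ is the only solution of \eqref{6.2} in $\cA$. An optimal
alarm time in \eqref{2.2} is \eqref{6.4}, with $\Ph=\Ph^\ph$ computed
from the observations by \eqref{2.3}.}

\medskip

\textbf{Proof.} Combine Proposition 1 with Theorem 5. The alarm time
is also finite $\PP_\pi$-almost surely, since
$\EE_\pi(\tau_b-\theta)^+<\infty$ by \eqref{3.2}. \hfill $\square$

\section{Further remarks}

We close with the degenerate choices of $p$ and with the place of
smooth fit in the argument.

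\medskip

\textbf{Remark 7 (Zero weights).} If some $p_i$ vanish then
Proposition 1 still holds, and $L$ does not depend on the
corresponding coordinates. Delete these coordinates from $\Ph$ while
keeping the filtration. The remaining coordinates of $X$ form a
Brownian motion in that filtration under $\PP$, which is all that the
proofs require, so Theorem 5 and Corollary 6 hold in the reduced
dimension. If a single coordinate remains, then $b$ is a number,
$\cA=[\lambda/c,\infty)$, and \eqref{6.4} is Shiryaev's threshold
rule.

\medskip

\textbf{Remark 8 (Smooth fit).} The free-boundary problem of
\cite[Section 7]{EP} was not needed above, and we do not study it
here. Smooth fit in $S_+$ does however follow quickly from
\eqref{6.3}. Fix $\ph \in S_+$. As $\hat V$ and $LI_C$ are bounded,
\eqref{3.6} with $\tau=t$ gives
$\EE_\ph \hat V(\Ph_t)-\hat V(\ph)=O(t)$ as $t \downarrow 0$. Suppose
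that the concave function $\hat V$ had two supergradients $g+h$ and
$g-h$ at $\ph$ with $h \ne 0$. Then
\begin{equation} \label{7.1}
|h\cdot(\Ph_t-\ph)| \le \hat V(\ph)-\hat V(\Ph_t)+g\cdot(\Ph_t-\ph).
\end{equation}
Since $\EE_\ph\Ph_t^i-\ph_i=(1+\ph_i)(e^{\lambda t}-1)$, the
right-hand side has expectation $O(t)$, which contradicts Lemma
2(iii). A finite concave function with exactly one supergradient at
each point of an open convex set is continuously differentiable there
\cite[Theorems 25.1 and 25.5]{Ro}. So $\hat V$ is $C^1$ on $S_+$, and
its gradient vanishes on $D \cap S_+$, where $\hat V$ is maximal.

\end{document}
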